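\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\l}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Exact values of unbalanced Zarankiewicz numbers for every $s$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Zarankiewicz number $Z_{s,t}(m,n)$ is the largest number of edges in a bipartite graph with parts of sizes $m$ and $n$ in which no $s$ vertices of the first part have $t$ common neighbours. Chen, Horsley and Mammoliti found its exact value in almost all cases with $s=2$, $m$ large and $n=\Theta(tm^2)$, and Davies, Gill and Horsley asked for an analogue for larger $s$. We give one for every $s\geq3$. We prove a new upper bound, made of nested floors, that is typically smaller than Roman's bound by $\Theta(m^{s-2})$. We then show that, for all large $m$ outside some explicit residue classes, it is the exact value for almost all $n=\Theta(tm^s)$. The density of the excluded classes tends to zero with $n/m^s$, and for $s=3$ we resolve these classes too. For all $m$ and all $n=\Omega(tm^s)$, without exception, we determine $Z_{s,t}(m,n)$ to within $O(m^{s-2})$.
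\end{abstract}

\section{Introduction}

For positive integers $s$, $t$, $m$ and $n$, let $Z_{s,t}(m,n)$ be the largest number of edges in a bipartite graph with parts of sizes $m$ and $n$ in which no $s$ vertices of the first part have $t$ common neighbours. Finding these numbers is the problem of Zarankiewicz \cite{Zar}. We write $t=\l+1$ throughout.

\v{C}ul\'{\i}k \cite{Cul} showed that $Z_{s,\l+1}(m,n)=\l\binom ms+(s-1)n$ once $n\geq\l\binom ms$. For smaller $n$, Roman \cite{Rom} proved that $Z_{s,\l+1}(m,n)$ is at most
\[A^k_\l(m,n)=kn+\Bigl(\l\tbinom ms-n\tbinom ks\Bigr)\Big/\tbinom k{s-1}\]
for each $k\geq s$. The $k$th bound is the best of these when $n$ lies between the \emph{critical points} $\l\binom ms/\binom{k+1}s$ and $\l\binom ms/\binom ks$. Chen, Horsley and Mammoliti \cite{CHM} proved that, for $s=2$, fixed $k$ and large $m$, the floor of Roman's bound is the true value except near the critical points, where they found a second bound that is almost always achieved. Davies, Gill and Horsley \cite{DGH} extended the second bound to larger $s$. They asked whether exact results can also be proved for $s>2$, and suspected that the arguments would become intractable. Our purpose is to answer this question.

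From now on $s\geq3$ and $k\geq s$, and we put $\ell=k-s+1$. Roman's bound now has to be replaced. Let
\[d_i=\gcd\Bigl(\tbinom{k-i}{s-i},\tbinom{k+1-i}{s-i}\Bigr)\quad(0\leq i\leq s),\qquad e_i=\frac{(s-i)d_i}{d_{i+1}}\quad(0\leq i<s).\]
The $e_i$ are integers (see \eqref{E:div}), and $d_s=d_{s-1}=e_{s-1}=1$. Starting from $c_s=\l$, define quotients $c_i$ and remainders $r_i$ for $i=s-1,\ldots,1$ by
\begin{equation}\label{E:rec}
(m-i)c_{i+1}=e_ic_i+r_i,\qquad 0\leq r_i<e_i,
\end{equation}
and let
\[J^k_\l(m,n)=kn+\left\lfloor\Bigl(\tfrac{1}{s}md_1c_1-n\tbinom ks\Bigr)\Big/\tbinom k{s-1}\right\rfloor.\]

\begin{theorem}\label{T:upper}
For all positive integers $\l$, $m$ and $n$ with $m>k$, we have $Z_{s,\l+1}(m,n)\leq J^k_\l(m,n)$.
\end{theorem}

By \eqref{E:rec}, the terms $d_ic_i\binom mi/\binom si$ telescope to give
\begin{equation}\label{E:gain}
\l\tbinom ms-\tfrac1smd_1c_1=\sum_{i=1}^{s-2}\frac{d_{i+1}r_i}{s-i}\tbinom mi\Big/\tbinom si.
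\end{equation}
So $J^k_\l$ never exceeds $A^k_\l$, and it is smaller by $\Theta(m^{s-2})$ if $r_{s-2}\neq0$. Our main result is that $J^k_\l$ is usually the true value. Let $\alpha$ and $\beta$ be the least \emph{positive} integers with $\alpha\equiv\l(m-s+1)\pmod\ell$ and $\beta\equiv-\l(m-s+1)\pmod{\ell+1}$.

\begin{theorem}\label{T:main}
Fix $s\geq3$ and $k\geq s$. There are constants $C$ and $M$ such that the following hold whenever $m>M$, $\l\geq1$ and
\begin{equation}\label{E:range}
\frac{\l\binom ms+\beta\binom m{s-1}}{\binom{k+1}s}+Cm^{s-2}\leq n\leq\frac{\l\binom ms-\frac{\alpha(\ell+1)}{k+1}\binom m{s-1}}{\binom ks}-Cm^{s-2}.
\end{equation}
\begin{itemize}
\item[\textup{(i)}] If $r_1,\ldots,r_{s-2}$ are all nonzero, then $Z_{s,\l+1}(m,n)=J^k_\l(m,n)$.
\item[\textup{(ii)}] Whatever the remainders, $Z_{s,\l+1}(m,n)=A^k_\l(m,n)-O(m^{s-2})$.
\end{itemize}
\end{theorem}

As in \cite{CHM}, $\l$ may grow with $m$. Of the $\Theta(\l m^s)$ values of $n$ between the two critical points, \eqref{E:range} omits only $O(m^{s-1})$. The hypothesis in (i) is also typically satisfied.

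\begin{proposition}\label{P:density}
For fixed $s$, $\l$ and $k$, the integers $m$ for which some $r_i$ with $1\leq i\leq s-2$ vanishes form a union of residue classes. Their density tends to $0$ as $k\to\infty$.
\end{proposition}

For $s=3$ no residue class need be excluded. Here $d_1$ equals $k-1$ if $k$ is even and $\frac12(k-1)$ if $k$ is odd, and $r_1=0$ exactly when $d_1$ divides $\l\binom{m-1}2$.

\begin{theorem}\label{T:three}
Fix $s=3$ and $k\geq3$. There are constants $C$ and $M$ such that the following holds whenever $m>M$, $\l\geq1$ and \eqref{E:range} is satisfied. Let $\sigma$ be the least nonnegative residue of $\l\binom m3-n\binom k3$ modulo $\binom k2$, and let $v=3\sigma/d_1$. Then
\[Z_{3,\l+1}(m,n)=\begin{cases}J^k_\l(m,n)-1&\text{if $r_1=0$, $\sigma>0$ and $\l\binom{v-1}2<d_1$,}\\ J^k_\l(m,n)&\text{otherwise.}\end{cases}\]
\end{theorem}

For example, for large $m$ and $\frac15\binom m3+O(m^2)\leq n\leq\frac12\binom m3-O(m^2)$, we obtain
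\[Z_{3,3}(m,n)=4n+\left\lfloor\tfrac16\left(m\left\lfloor\tfrac13(m-1)(m-2)\right\rfloor-4n\right)\right\rfloor,\]
except that we must subtract $1$ when $3\nmid m$ and $2\binom m3-4n\equiv2\pmod6$.

It remains to consider $n$ near a critical point $\l\binom ms/\binom ks$. Let $\rho$ be the least nonnegative residue of $\l(m-s+1)$ modulo $\ell$, and consider the plane vectors
\[\bp=\tfrac{\ell+1}{k+1}(1,1),\qquad\bu=-(1,\tfrac k\ell),\qquad\be=(\tfrac1s,0).\]
Let $\Psi$ be the least concave function whose graph lies on or above the point $\rho\be$ and the rays $\{\mu\bu:\mu\geq\ell-\rho\}$ and $\{\mu\bp:\mu\geq\rho\}$. Its graph consists of these two rays, joined either by one segment or by two segments meeting at $\rho\be$. Put
\[\xi=\Bigl(\l\tbinom ms-n\tbinom ks\Bigr)\Big/\tbinom m{s-1},\qquad B^k_\l(m,n)=kn+\Psi(\xi)\tbinom m{s-1}\Big/\tbinom k{s-1}.\]

\begin{theorem}\label{T:critical}
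For all positive integers $\l$, $m$ and $n$ with $m>k$, we have $Z_{s,\l+1}(m,n)\leq B^k_\l(m,n)$. If $s$ and $k$ are fixed and $\xi=O(1)$, then $Z_{s,\l+1}(m,n)=B^k_\l(m,n)-O(m^{s-2})$.
\end{theorem}

The two rays give Roman's bounds. For $k\geq s^2-2s$ they are joined by one segment, which gives the bound of \cite{DGH}, so that bound is sharp there to within $O(m^{s-2})$. For fixed $s$ and $\epsilon>0$, Theorems~\ref{T:main}(ii) and~\ref{T:critical} together with \cite{Cul} determine $Z_{s,\l+1}(m,n)$ to within $O(m^{s-2})$ for \emph{all} $\l$, $m$ and $n\geq\epsilon\l m^s$.

We briefly describe the closest earlier work for $s\geq3$. Exact values in the first interval, $k=s$, go back to Guy \cite{Guy} and Roman \cite{Rom}. At a critical point, Roman's bound is achieved exactly when the corresponding design exists, and for large $m$ this is decided by the theorem of Keevash \cite{Kee}. Recently, Sadhu \cite{Sad} used a congruence modulo $d_1$ to show that for $k=s+1$ the floor of Roman's bound often fails by at least $1$, and found some exact values at bounded distance from a critical point. We know of no earlier exact values for large $m$ in the interior of any interval with $k>s$.

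The nested floors in $J^k_\l$ are modelled on the Johnson--Sch\"onheim bound for packings \cite{Joh,Sch}. Prescribing the uncovered sets first and decomposing what remains is the approach taken to packings of pairs and triples in \cite{CarYus1,JPF}. We control the numbers of blocks of each size by subdividing large cliques, an idea used for graphs in \cite{CarYus2,CHM}. All our constructions rest on the decomposition theorems of Glock, K\"uhn, Lo and Osthus \cite{GKLO}.

Section~\ref{S:upper} proves the upper bounds and Section~\ref{S:tools} collects the tools for our constructions. Theorem~\ref{T:main} and Proposition~\ref{P:density} are proved in Section~\ref{S:J}, and Theorem~\ref{T:critical} is completed in Section~\ref{S:B}. Section~\ref{S:fail} concerns vanishing remainders and proves Theorem~\ref{T:three}. Section~\ref{S:conc} records what is left open.

\section{Preliminaries and upper bounds}\label{S:upper}

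Let $V$ be a set of $m$ vertices. A list of subsets of $V$, called \emph{blocks}, is \emph{$(s,\l)$-linear} if each $s$-set lies in at most $\l$ blocks. Its \emph{total size} is the sum of the sizes of its blocks. By taking neighbourhoods, $Z_{s,\l+1}(m,n)$ is the greatest total size of an $(s,\l)$-linear list of $n$ blocks.

An \emph{$r$-vector} is an integer-valued function $G$ on the $r$-subsets of $V$. It is an \emph{$r$-multigraph} if $G\geq0$, and an \emph{$r$-graph} if its values are $0$ and $1$. For $I\subseteq V$ let $\deg_G(I)=\sum_{e\supseteq I}G(e)$, and let $|G|=\deg_G(\emptyset)$. The $i$-vector $I\mapsto\deg_G(I)$ is denoted by $\p_iG$. Counting gives
\begin{equation}\label{E:shadow}
\p_h\p_iG=\tbinom{r-h}{i-h}\p_hG\qquad(h\leq i\leq r).
\end{equation}
We write $K$ for the complete $r$-graph on $V$ and $K_B$ for that on $B\subseteq V$, where $r$ will be clear from context. If no edge of $G$ contains the vertex $\infty$, then $\infty*G$ is the $(r+1)$-vector obtained by adding $\infty$ to every edge.

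The identity $\binom{s-h}{j-h}\binom{q-h}{s-h}=\binom{q-h}{j-h}\binom{q-j}{s-j}$, used with $q=k$ and $q=k+1$, shows that
\begin{equation}\label{E:div}
d_j\text{ divides }\tbinom{s-h}{j-h}d_h\qquad(h\leq j\leq s).
\end{equation}

The congruences behind $J^k_\l$ appear to apply only when all blocks have size $k$ or $k+1$. Our first lemma shows that a block of any other size can be traded for a signed combination of such blocks together with some uncovered $s$-sets.

\begin{lemma}\label{L:reduce}
Let $m>k$, and suppose there is an $(s,\l)$-linear list of $n$ blocks with total size $z$.
\begin{itemize}
\item[\textup{(i)}] There are a $(k-1)$-multigraph $Y^-$, a $k$-vector $X$, a $(k+1)$-multigraph $Y^+$ and an $s$-multigraph $L$ such that
\[\l K=\p_sY^-+\p_sX+\p_sY^++L,\qquad|Y^-|+|X|+|Y^+|=n,\qquad|Y^+|-|Y^-|=z-kn.\]
\item[\textup{(ii)}] There are a $k$-vector $X$, a $(k+1)$-vector $Y$ and an $s$-multigraph $L$ such that
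\[\l K=\p_sX+\p_sY+L,\qquad|X|+|Y|=n,\qquad|Y|=z-kn.\]
Moreover, either $L\leq\l K$ or the edges of $L$ cover at least $k+1$ vertices.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\l K=\sum_BK_B+L_0$, where the sum is over the blocks and $0\leq L_0\leq\l K$. For each block $B$ choose a $k$-set $A$, with $A\subseteq B$ if $|B|\geq k$ and $A\supset B$ otherwise. In these two cases we have, respectively,
\[K_B=K_A+\sum_{v\in B\setminus A}(K_{A\cup\{v\}}-K_A)+L_B,\qquad K_B=K_A+\sum_{v\in A\setminus B}(K_{A\setminus\{v\}}-K_A)+L_B.\]
In the first, $L_B$ consists of the $s$-subsets of $B$ with at least two vertices outside $A$. In the second, $L_B(e)=\max\{|e\setminus B|-1,0\}$ for $e\subseteq A$. Both substitutions preserve the signed number of blocks and their signed total size, so (i) follows.

For (ii), we further replace each $(k-1)$-set $S$ in $Y^-$. Choose distinct $u,v\notin S$ and use
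\[K_S=K_{S\cup\{u\}}+K_{S\cup\{v\}}-K_{S\cup\{u,v\}}+L_S,\]
where $L_S$ consists of the $s$-subsets of $S\cup\{u,v\}$ that contain both $u$ and $v$. The same two quantities are preserved. If all blocks have size $k$ or $k+1$, then $L=L_0$. Otherwise $L$ contains some $L_S$, or some $L_B$ with $|B|\geq k+2$, and either of these covers at least $k+1$ vertices because $s\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:upper}]
Apply Lemma~\ref{L:reduce}(ii) to an extremal list, and let $G=\p_sX+\p_sY$. By \eqref{E:shadow}, every value of $\p_iG$ is a multiple of $d_i$. We claim that $\p_iG\leq d_ic_iK$ for $1\leq i\leq s$. This holds for $i=s$ since $L\geq0$. If it holds for $i+1$, then each $i$-set $I$ satisfies
\[(s-i)\deg_G(I)=\sum_{v\notin I}\deg_G(I\cup\{v\})\leq(m-i)d_{i+1}c_{i+1}.\]
So the integer $\deg_G(I)/d_i$ is at most $(m-i)c_{i+1}/e_i$, and hence at most $c_i$. This proves the claim. Therefore $n\binom ks+(z-kn)\binom k{s-1}=|G|\leq\frac1smd_1c_1$, as required.
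\end{proof}

\begin{lemma}\label{L:Bupper}
If $m>k$, then $Z_{s,\l+1}(m,n)\leq B^k_\l(m,n)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L:reduce}(i) to an extremal list. To each $(s-1)$-set $I$ assign the point
\[\mathbf a(I)=\deg_{Y^+}(I)\,\bp+\deg_{Y^-}(I)\,\bu+\deg_L(I)\,\be.\]
Since $\binom k{s-1}=\frac{\ell+1}{k+1}\binom{k+1}{s-1}=\frac k\ell\binom{k-1}{s-1}$, and since $\l\binom ms-n\binom ks=|Y^+|\binom k{s-1}-|Y^-|\binom{k-1}{s-1}+|L|$, we have
\begin{equation}\label{E:sum}
\sum_I\mathbf a(I)=\Bigl(\l\tbinom ms-n\tbinom ks,\ (z-kn)\tbinom k{s-1}\Bigr).
\end{equation}
It therefore suffices to show that each $\mathbf a(I)$ lies in the convex region on or below the graph of $\Psi$. All slopes of $\Psi$ lie in $[1,k/\ell]$, so this region is closed under adding nonnegative multiples of $\bp$, $\bu$ and $\be$. Counting the $s$-sets through $I$ gives
\[\deg_{Y^+}(I)+\deg_L(I)-\deg_{Y^-}(I)\equiv\rho\pmod\ell.\]
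Hence either $\deg_{Y^+}(I)+\deg_L(I)\geq\rho$ or $\deg_{Y^-}(I)\geq\ell-\rho$. In the first case $\mathbf a(I)$ arises from a convex combination of $\rho\bp$ and $\rho\be$ by adding such multiples. In the second case it arises in this way from $(\ell-\rho)\bu$.
\end{proof}

\section{Preliminaries for the constructions}\label{S:tools}

In the rest of the paper $m$ is large. Implied constants may depend on $s$, $k$, the uniformities involved and the implied constants in the hypotheses, but never on $m$, $n$ or $\l$.

An $r$-vector $G$ is \emph{$j$-bounded} if $\sum_{e\supseteq I}|G(e)|=O(1)$ for every $j$-set $I$, and \emph{sparse} if it is $(r-1)$-bounded. It is \emph{$q$-divisible} if $\binom{q-i}{r-i}$ divides every value of $\p_iG$ for each $i<r$. For example, $q!\,G$ is always $q$-divisible, and by \eqref{E:shadow} so is $\p_r\Phi$ for any $q$-vector $\Phi$. A \emph{$q$-decomposition} of $G$ is a $q$-multigraph $\Phi$ with $\p_r\Phi=G$. Congruences between vectors are taken entry by entry.

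We use two known results. The first is a special case of \cite[Theorems 1.2 and 1.4]{GKLO}, and the second is due to Graver and Jurkat \cite{GJ} and to Wilson \cite{Wil}.

\begin{theorem}[\cite{GKLO}]\label{T:GKLO}
For $q>r\geq1$ there is a $\gamma>0$ such that the following hold for large $m$. Let $G$ be an $r$-graph on $m$ vertices in which every $(r-1)$-set has degree at least $(1-\gamma)m$.
\begin{itemize}
\item[\textup{(i)}] There is an $r$-graph $G_0\leq G$ that has a $q$-decomposition and for which $G-G_0$ is sparse.
\item[\textup{(ii)}] If $G$ is $q$-divisible, then it has a $q$-decomposition.
\end{itemize}
\end{theorem}

\begin{theorem}[\cite{GJ,Wil}]\label{T:GJW}
If $q>r$ and $m\geq q+r$, then every $q$-divisible $r$-vector equals $\p_r\Phi$ for some $q$-vector $\Phi$.
\end{theorem}

The next three lemmas adapt Theorem~\ref{T:GKLO} to our needs. They are variants of tools in \cite{GKLO,Kee}, and we prove them in the form we require.

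\begin{lemma}\label{L:extend}
Let $q>r\geq1$, let $F$ be a sparse $r$-graph and let $F'$ be a sparse $(r+1)$-graph.
\begin{itemize}
\item[\textup{(i)}] Let $P$ be a sparse $r$-multigraph. Each edge $e$ of $P$, counted with multiplicity, can be extended to a $q$-set $Q_e$ containing no edge of $F'$, so that $\sum_e(K_{Q_e}-e)$ is a sparse $r$-graph with no edge in $F$ or $P$.
\item[\textup{(ii)}] Let $P$ be a sparse $r$-vector with $N$ nonzero entries. There is a sparse $r$-graph $P^*$, disjoint from $F$, such that $P^*-P$ is $q$-divisible and $|P^*|=O(N)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Choose an integer $C_0$ such that $\deg_P(I)\leq C_0m^{r-1-|I|}$ whenever $|I|<r$, and let $C_i=2^{q+2}qC_{i-1}$ for $i\geq1$. We build the sets $Q_e$ in turn, one vertex at a time. For $1\leq i<r$, the \emph{load} of an $i$-set $I$ is the current number of $e$ with $I\subseteq Q_e$ and $I\not\subseteq e$. Call $I$ \emph{full} if its load is $C_im^{r-1-i}$. We never increase the load of a full set, so each $i$-set with $0\leq i<r$ always lies in at most $2C_im^{r-1-i}$ of the sets $Q_e$.

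Suppose we wish to add a vertex $v$ to the current set $Q$. For each $(i-1)$-subset $I$ of $Q$, at most $q\cdot2C_{i-1}m^{r-i}/(C_im^{r-1-i})=m/2^{q+1}$ choices of $v$ make $I\cup\{v\}$ a full set. This rules out at most $m/2$ vertices in all. Only $O(1)$ further vertices lie in $Q$, or would create an edge of $F$, $P$ or $F'$, or would create an $r$-subset of an earlier $Q_e$. So $v$ can be chosen. At the end, each $(r-1)$-set lies in $O(1)$ of the sets $Q_e$.

(ii) Reduce $-P$ modulo $q!$ to a multigraph with entries less than $q!$, apply (i) to it, and let $P^*=\sum_e(K_{Q_e}-e)$.
\end{proof}

\begin{lemma}\label{L:multi}
Let $q>r\geq1$, and let $G=\mu K+P$ be a $q$-divisible $r$-multigraph, where $\mu$ is a positive integer and $P$ is a sparse $r$-vector. Then $G$ has a $q$-decomposition $\Phi$. If $\mu=O(1)$ and $F$ is a sparse $(r+1)$-graph, then we can choose $\Phi$ so that $\p_{r+1}\Phi$ is a sparse $(r+1)$-graph disjoint from $F$.
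\end{lemma}

\begin{proof}
It suffices to prove the second statement, since a general $G$ is the sum of copies of $q!\,K$ and one multigraph of the stated form with $\mu=O(1)$. When $\mu=O(1)$, the multigraph $\p_{r+1}\Phi$ is automatically sparse.

Suppose first that $G$ is an $r$-graph and $K-G$ is sparse. By Theorem~\ref{T:GKLO}(ii), $G$ has a $q$-decomposition $\Phi_0$. Let $H=\p_{r+1}\Phi_0$, which is sparse, and let $\infty$ be a new vertex. Then $\infty*G+H=\p_{r+1}(\infty*\Phi_0)$ is $(q+1)$-divisible. By Lemma~\ref{L:extend}(ii), there is a sparse $(r+1)$-graph $H^*$ on $V$, disjoint from $F$, such that $H^*-H$ is $(q+1)$-divisible. By Theorem~\ref{T:GKLO}(i), there is a $(q+1)$-divisible $(r+1)$-graph $H_0$ on $V$ that is disjoint from $F$ and $H^*$ and has sparse complement.

Now $\infty*G+H^*+H_0$ is a $(q+1)$-divisible $(r+1)$-graph on $V\cup\{\infty\}$ with sparse complement, so it has a $(q+1)$-decomposition. Take the blocks through $\infty$ and delete $\infty$ from them. This gives a $q$-decomposition $\Phi$ of $G$ with $\p_{r+1}\Phi\leq H^*+H_0$, as required.

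In general, Theorem~\ref{T:GKLO}(i) gives a $q$-divisible $r$-graph $G_0$, disjoint from the support of $P$, such that $K-G_0$ is sparse. Then $G=\mu G_0+P_1$, where $P_1$ is a sparse multigraph supported on $K-G_0$. By Lemma~\ref{L:extend}(i), we can extend the edges of $P_1$ to $q$-sets that contain no edge of $F$ and whose other $r$-subsets are distinct edges of $G_0$. No two of these $q$-sets share $r+1$ vertices. After removing them, what remains of $G$ is a sum of $\mu$ $q$-divisible $r$-graphs with sparse complements. Apply the first case to each in turn, adding to $F$ all $(r+1)$-subsets of the blocks already chosen.
\end{proof}

\begin{lemma}\label{L:residue}
Let $q>j\geq1$ and let $N$ be a fixed positive integer. For every $q$-vector $\Phi_0$ there is a $j$-bounded $q$-multigraph $\Phi$ such that $\p_i\Phi\equiv\p_i\Phi_0\pmod N$ for all $i\leq j$.
\end{lemma}

\begin{proof}
Let $N'=q!\,N$ and $T=\p_j\Phi_0$. By \eqref{E:shadow} it suffices to achieve $\p_j\Phi\equiv T\pmod{N'}$. Take $\gamma$ from Theorem~\ref{T:GKLO} with $r=j$.

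Modulo $N'$, the vector $-T$ is a sum of $O(1)$ $j$-graphs in each of which all $(j-1)$-sets have degree at most $\gamma m/2$. To see this, write it as a sum of fewer than $N'$ $j$-graphs, identify $V$ with $\mathbb Z_m$, and split each of them according to which of $\lceil4/\gamma\rceil$ nearly equal intervals contains the sum of an edge. Since $-H\equiv(K-H)+(N'-1)K$ for any $H$, it follows that $T$ is congruent to a sum of $O(1)$ $j$-graphs that satisfy the hypothesis of Theorem~\ref{T:GKLO}.

By part (i) of that theorem, $T\equiv\p_j\Phi_1+P\pmod{N'}$ for a $j$-bounded $q$-multigraph $\Phi_1$ and a sparse $j$-multigraph $P$. This congruence shows that $P$ is $q$-divisible. So $N'K+P$ has a $q$-decomposition $\Phi_2$ by Lemma~\ref{L:multi}, and we take $\Phi=\Phi_1+\Phi_2$.
\end{proof}

\section{Achieving $J^k_\l(m,n)$}\label{S:J}

The construction has two steps. We first choose the graph $L$ of uncovered $s$-sets, and then decompose $\l K-L$ into the right numbers of blocks of sizes $k$ and $k+1$. To find $L$ we run the proof of Theorem~\ref{T:upper} backwards, building its degrees at $i$-sets for $i=1,\ldots,s-2$ in turn. Each step is a decomposition problem, and a nonzero remainder is what makes its host dense.

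\begin{lemma}\label{L:leave}
Let $c_{s-1}=\l(m-s+1)$, let $c_0,\ldots,c_{s-2}$ be any integers, and put $r_i=(m-i)c_{i+1}-e_ic_i$ for $0\leq i\leq s-2$. Suppose that $0\leq r_0=O(1)$ and that $1\leq r_i=O(1)$ for $1\leq i\leq s-2$. Then there is an $(s-2)$-bounded $s$-graph $L$ such that $|\l K-L|=d_0c_0$ and $\p_i(\l K-L)\equiv0\pmod{d_i}$ for all $i\leq s-2$.
\end{lemma}

\begin{proof}
Let $L_0=0$. We construct sparse $i$-multigraphs $L_i$, for $1\leq i\leq s-2$, such that
\begin{equation}\label{E:chain}
\p_iL_{i+1}=r_iK+e_iL_i\qquad(0\leq i\leq s-3).
\end{equation}
Write $G_i=d_i(c_iK-L_i)$. Then \eqref{E:chain} is equivalent to $\p_iG_{i+1}=(s-i)G_i$. So, once $L_0,\ldots,L_i$ have been found, \eqref{E:shadow} gives
\begin{equation}\label{E:G}
\p_hG_i=\tbinom{s-h}{i-h}G_h\qquad(h\leq i).
\end{equation}

Let $L_1$ be any $1$-multigraph with $r_0$ edges. Suppose that $L_i$ has been found, where $1\leq i\leq s-3$. The right side of \eqref{E:chain} equals $\p_i(c_{i+1}K)-\frac{s-i}{d_{i+1}}G_i$, where $K$ is now $(i+1)$-uniform. The first term is $(i+1)$-divisible. So is the second, because for $h<i$ we have
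\[\p_h\Bigl(\frac{s-i}{d_{i+1}}G_i\Bigr)=(i+1-h)\cdot\frac{\binom{s-h}{i+1-h}d_h}{d_{i+1}}\cdot(c_hK-L_h)\]
by \eqref{E:G}, and the middle factor is an integer by \eqref{E:div}. As $r_i\geq1$, Lemma~\ref{L:multi} gives an $(i+1)$-decomposition $L_{i+1}$ of $r_iK+e_iL_i$. It is sparse because the values of $r_i K+e_iL_i$ are $O(1)$.

Finally, since $e_{s-2}=2d_{s-2}$, we have
\[\p_{s-2}(\l K)-G_{s-2}=\tfrac12r_{s-2}K+d_{s-2}L_{s-2}.\]
The left side is integral, so $\frac12r_{s-2}$ is a positive integer. The left side is also $s$-divisible by \eqref{E:G}. Lemma~\ref{L:multi} therefore gives an $s$-decomposition $L$ of it in which no $(s-1)$-set is used twice. In particular $L$ is an $s$-graph, and it is $(s-2)$-bounded. Now $\p_{s-2}(\l K-L)=G_{s-2}$, so \eqref{E:shadow} and \eqref{E:G} give $\p_h(\l K-L)=G_h$ for all $h\leq s-2$.
\end{proof}

\begin{lemma}\label{L:two}
Let $L\leq\l K$ be an $(s-2)$-bounded $s$-multigraph and let $G=\l K-L$. Suppose that $\p_iG\equiv0\pmod{d_i}$ for $1\leq i\leq s-2$. There is a constant $C'$, depending only on $s$, $k$ and the bound on $L$, such that the following holds. If $x$ and $y$ are integers with $|G|=x\binom ks+y\binom{k+1}s$ and
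\[x\geq\beta\tbinom m{s-1}\big/\tbinom k{s-1}+C'm^{s-2},\qquad y\geq\alpha\tbinom m{s-1}\big/\tbinom{k+1}{s-1}+C'm^{s-2},\]
then $G$ can be decomposed into exactly $x$ blocks of size $k$ and $y$ blocks of size $k+1$.
\end{lemma}

\begin{proof}
We find a signed solution, imitate it modulo a constant using few genuine blocks, and finish with large cliques that can be subdivided into blocks of either size.

\emph{A signed solution.} Start with any $k$-vector $X$ and $(k+1)$-vector $Y$ with $|X|=x$ and $|Y|=y$, and let $E=G-\p_sX-\p_sY$. Then $\p_0E=0$. Suppose that $1\leq i\leq s-1$ and $\p_hE=0$ for all $h<i$. The $i$-vector $T=\p_iE/d_i$ is integral (recall that $d_{s-1}=1$), and $\p_hT=0$ for $h<i$. By Theorem~\ref{T:GJW}, $T=\p_iX'=\p_iY'$ for some $k$-vector $X'$ and $(k+1)$-vector $Y'$, and then $\p_hX'=\p_hY'=0$ for $h<i$.

Choose integers $f$ and $g$ with $f\binom{k-i}{s-i}+g\binom{k+1-i}{s-i}=d_i$, and add $fX'$ to $X$ and $gY'$ to $Y$. This makes $\p_iE=0$ without changing $|X|$, $|Y|$ or any $\p_hE$ with $h<i$. After the step $i=s-1$, the vectors $A_0=\p_{s-1}X$, $B_0=\p_{s-1}Y$ and $D=\p_{s-1}G$ satisfy $\ell A_0+(\ell+1)B_0=D$. With $U_0=A_0+B_0$, this gives
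\[A_0=(\ell+1)U_0-D,\qquad B_0=D-\ell U_0.\]

\emph{Genuine blocks.} Fix a large $w$ such that $(k+1)!$ divides $w-s+1$. By Theorem~\ref{T:GKLO}(ii), the complete $s$-graph on $w$ vertices can be decomposed into $x_w=\binom ws/\binom ks$ blocks of size $k$, and also into $y_w=\binom ws/\binom{k+1}s$ blocks of size $k+1$. Let $N=(w!)^2$, and let
\[u=\frac{\l(m-s+1)-\alpha}{\ell}\quad\text{if $x\geq y$},\qquad u=\frac{\l(m-s+1)+\beta}{\ell+1}\quad\text{if $x<y$}.\]
Applying Lemma~\ref{L:residue} to $U_0-uK$ gives an $(s-1)$-vector $U$ such that $U-uK$ is sparse and $\p_iU\equiv\p_iU_0\pmod N$ for $i\leq s-2$. Also $D-\l(m-s+1)K=-\p_{s-1}L$ is sparse. So there are $(s-1)$-multigraphs
\[A=aK+P\equiv(\ell+1)U-D,\qquad B=bK+P'\equiv D-\ell U\pmod N,\]
where $1\leq a,b\leq N$ and $P$ and $P'$ are sparse multigraphs. By the choice of $u$, we have $b=\alpha$ if $x\geq y$ and $a=\beta$ if $x<y$. Modulo $N$ we have
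\begin{equation}\label{E:AB}
\ell A+(\ell+1)B\equiv D,\qquad\p_iA\equiv\p_iA_0,\qquad\p_iB\equiv\p_iB_0\qquad(i\leq s-2).
\end{equation}
In particular, $A$ is $k$-divisible and $B$ is $(k+1)$-divisible. Two applications of Lemma~\ref{L:multi} give a $k$-decomposition $X_1$ of $A$ and a $(k+1)$-decomposition $Y_1$ of $B$ such that $\p_sX_1+\p_sY_1$ is a sparse $s$-graph disjoint from the support of $L$.

We claim that $|X_1|\leq x$ and $|Y_1|\leq y$. If $x\geq y$, then $|X_1|=O(m^{s-1})$ while $x=\Omega(m^s)$, and
\[|Y_1|=\alpha\tbinom m{s-1}\big/\tbinom{k+1}{s-1}+O(m^{s-2})\leq y\]
for a suitable $C'$. The case $x<y$ is symmetric. Also, \eqref{E:AB} with $i=0$ gives $|X_1|\equiv x$ and $|Y_1|\equiv y$ modulo $w!$. Thus $h_1=(x-|X_1|)/x_w$ and $h_2=(y-|Y_1|)/y_w$ are nonnegative integers.

\emph{Large cliques.} Let $G'=G-\p_sX_1-\p_sY_1$. This is a multigraph, and $G'-\l K$ is sparse. By \eqref{E:AB} we have $\p_{s-1}G'\equiv0\pmod N$, so $G'$ is $w$-divisible by \eqref{E:shadow}. By Lemma~\ref{L:multi}, $G'$ has a $w$-decomposition, and this has $|G'|/\binom ws=h_1+h_2$ blocks. Subdivide $h_1$ of them into blocks of size $k$ and the others into blocks of size $k+1$, and add $X_1$ and $Y_1$.
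\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
For (i), take $c_{s-1},\ldots,c_1$ from \eqref{E:rec}. For (ii), define them in the same way, except that we choose the remainders with $1\leq r_i\leq e_i$ for $1\leq i\leq s-2$. Identity \eqref{E:gain} holds in both cases. Let
\[y=\left\lfloor\Bigl(\tfrac1smd_1c_1-n\tbinom ks\Bigr)\Big/\tbinom k{s-1}\right\rfloor,\qquad x=n-y,\qquad c_0=\Bigl(x\tbinom ks+y\tbinom{k+1}s\Bigr)\Big/d_0.\]
Then $c_0$ is an integer, and $r_0=mc_1-e_0c_0=\frac s{d_1}\bigl(\frac1smd_1c_1-d_0c_0\bigr)$ satisfies $0\leq r_0<s\binom k{s-1}$. Let $L$ be the $s$-graph given by Lemma~\ref{L:leave}. By \eqref{E:gain},
\[y=\Bigl(\l\tbinom ms-n\tbinom ks\Bigr)\Big/\tbinom k{s-1}-O(m^{s-2}),\qquad x\geq\Bigl(n\tbinom{k+1}s-\l\tbinom ms\Bigr)\Big/\tbinom k{s-1}.\]
So \eqref{E:range} implies the lower bounds on $x$ and $y$ in Lemma~\ref{L:two}, provided $C$ is large enough. That lemma gives an $(s,\l)$-linear list of $n$ blocks with total size $kn+y$. This equals $J^k_\l(m,n)$ in case (i) and $A^k_\l(m,n)-O(m^{s-2})$ in case (ii). Theorem~\ref{T:upper} completes the proof.
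\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:density}]
Let $g_i=\gcd(s-i,\ell)$. Since $\binom{k-i}{s-i}=\frac\ell{s-i}\binom{k-i}{s-i-1}$, we have $d_i=\frac{g_i}{s-i}\binom{k-i}{s-i-1}$, and hence $e_i=(k-i)g_i/g_{i+1}$ for $i\leq s-2$. So $e_i\geq(k-i)/s$ and $e_i$ divides $s!\,(k-i)$. In particular, $\gcd(e_i,e_j)$ is bounded in terms of $s$ when $i\neq j$.

Fix $i\in\{0,\ldots,s-2\}$, let $p=e_{i+1}\cdots e_{s-1}$, and write $m=m_0+pu$ with $m_0$ fixed. Downward induction using \eqref{E:rec} shows the following for $i<j\leq s-1$. The remainder $r_j$ does not depend on $u$. The quotient $c_j$ is an integer polynomial in $u$ of degree $s-j$, its leading coefficient is $\l p^{s-j}/(e_j\cdots e_{s-1})$, and all its nonconstant coefficients are divisible by $p/(e_j\cdots e_{s-1})$. Taking $i=0$ proves the first assertion.

For $i\geq1$, we have $r_i=0$ exactly when $e_i$ divides $f(u)=(m-i)c_{i+1}$. This polynomial has degree $s-i$ and leading coefficient $\l p^{s-i-1}$, whose greatest common divisor with $e_i$ is bounded in terms of $s$ and $\l$. If $e_i$ divides $f$ at distinct integers $u_0,\ldots,u_{s-i}$, then by Cramer's rule it divides $\l p^{s-i-1}\prod_{a<b}(u_a-u_b)$. So there is a $\delta=\delta(s,\l)>0$ such that every interval of length $\delta k^{2/(s(s-1))}$ contains at most $s-i$ such integers. The second assertion follows.
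\end{proof}

\section{Approaching $B^k_\l(m,n)$}\label{S:B}

Near a critical point almost all blocks have size $k$. We place the other blocks first, satisfying the congruence at nearly all $(s-1)$-sets. The next lemma then repairs every remaining divisibility condition at small cost.

\begin{lemma}\label{L:fill}
Let $k>s$ and let $F$ be a sparse $s$-graph. Let $G$ be an $s$-vector such that $\p_{s-1}G$ is congruent modulo $\ell$ to a sparse vector. Then there is a sparse $s$-graph $L$, disjoint from $F$, such that $G-L$ is $k$-divisible and $|L|=O(m^{s-2})$.
\end{lemma}

\begin{proof}
Congruences are modulo $k!$ unless stated otherwise. Fix $\infty\in V$, let $V'=V\setminus\{\infty\}$, and write $G=G'+\infty*G''$ with $G'$ and $G''$ on $V'$. Lemma~\ref{L:residue} gives an $(s-2)$-bounded $s$-multigraph $L_1$ and a sparse $(s-1)$-multigraph $\Phi$, both on $V'$, such that $\p_iL_1\equiv\p_iG'$ and $\p_i\Phi\equiv\p_iG''$ for $i\leq s-2$.

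Call a set \emph{settled} if it has size at most $s-2$, or if it has size $s-1$ and contains $\infty$. In $G_1=G-L_1-\infty*\Phi$, every settled set has degree congruent to $0$. Let $T$ be the restriction of $\p_{s-1}G_1$ to $V'$. Then $T\equiv\p_{s-1}G_1$, so $\p_iT\equiv0$ for $i\leq s-2$.

By hypothesis, $T=P_1+\ell U_0$ with $P_1$ sparse. Lemma~\ref{L:residue} gives a sparse $U$ on $V'$ with $\p_iU\equiv\p_iU_0$ for $i\leq s-2$. Then $P_2=P_1+\ell U$ is sparse, $P_2\equiv T\pmod\ell$, and $\p_iP_2\equiv0$ for $i\leq s-2$. Hence in $\infty*P_2$ every settled set has degree congruent to $0$, while each $(s-1)$-set $I\subseteq V'$ has degree $P_2(I)$. It follows that $G_1-\infty*P_2$ is $k$-divisible.

The $s$-vector $L_1+\infty*(\Phi+P_2)$ is sparse and has $O(m^{s-2})$ nonzero entries. Applying Lemma~\ref{L:extend}(ii) to it gives $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:critical}]
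The upper bound is Lemma~\ref{L:Bupper}. Suppose that $\xi=O(1)$. Call each of
\[(\rho+j\ell)\bp,\qquad(\ell-\rho+j\ell)\bu,\qquad\rho\be\qquad(j=0,1,\ldots)\]
a \emph{pattern}, and associate the size $q=k+1$, $k-1$ or $s$ with it, respectively. If a pattern is $\mu$ times $\bp$, $\bu$ or $\be$, then $\mu(q-s+1)\equiv\rho\pmod\ell$. By the description of $\Psi$, we have $(\xi,\Psi(\xi))=\theta\mathbf a+(1-\theta)\mathbf a'$ for some $\theta\in[0,1]$ and two patterns $\mathbf a$ and $\mathbf a'$ with $\mu=O(1)$.

Fix a large $w$ such that $(k+1)!$ divides $w-s+2$. For each of the two patterns, there is a family of $q$-subsets of a $w$-set that covers each $(s-1)$-set exactly $\mu$ times and no $s$-set twice. This is trivial if $\mu=0$ or $q=s-1$, and otherwise it follows from Lemma~\ref{L:multi}.

By Theorem~\ref{T:GKLO}(i), there are $w$-subsets $W_1,\ldots,W_h$ of $V$ that cover each $(s-1)$-set at most once and leave a sparse $(s-1)$-graph $P$ uncovered. Place the family for $\mathbf a$ on $\lfloor\theta h\rfloor$ of them and the family for $\mathbf a'$ on the rest. The $s$-subsets of all the sets so placed form a sparse $s$-graph $F$, and $\p_{s-1}(\l K-F)\equiv\rho P\pmod\ell$. By Lemmas~\ref{L:fill} and~\ref{L:multi}, there is an $s$-graph $L$ with $|L|=O(m^{s-2})$ such that $\l K-F-L$ has a $k$-decomposition. (If $k=s$, take $L=0$.)

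Form an $(s,\l)$-linear list from this decomposition and the sets placed for multiples of $\bp$ or $\bu$. The sets placed for $\rho\be$ are left uncovered, as are the edges of $L$. Say the list has $n'$ blocks and total size $z'$. Since $|P|$ and $|L|$ are $O(m^{s-2})$, the identity \eqref{E:sum} gives
\[\Bigl(\l\tbinom ms-n'\tbinom ks,\ (z'-kn')\tbinom k{s-1}\Bigr)=\tbinom m{s-1}\bigl(\xi,\Psi(\xi)\bigr)+O(m^{s-2}).\]
Thus $n'=n+O(m^{s-2})$ and $z'=B^k_\l(m,n)+O(m^{s-2})$. Deleting blocks, or adding empty ones, until exactly $n$ remain changes the total size by $O(m^{s-2})$.
\end{proof}

\section{Failing to achieve $J^k_\l(m,n)$}\label{S:fail}

When a remainder vanishes, the uncovered sets are too few to be spread evenly over $V$, and they may be too few to satisfy the congruences at all. For $s=3$ we can say exactly when this happens.

\begin{proof}[Proof of Theorem~\ref{T:three}]
Write $d=d_1$ and $J=J^k_\l(m,n)$. By Theorem~\ref{T:main}(i) we may assume that $r_1=0$. Then $d$ divides $\l\binom{m-1}2$, and $J=\lfloor A^k_\l(m,n)\rfloor$ by \eqref{E:gain}. Also $v$ is an integer, because $d$ divides each of $3\l\binom m3$, $3\binom k3$ and $3\binom k2$.

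We first note that if $v'$ is a positive integer with $3\mid dv'$ and $d\leq\l\binom{v'-1}2$, then there is a $d$-regular $3$-multigraph on $v'$ vertices with multiplicities at most $\l$. Indeed, among those with $dv'/3$ edges and multiplicities at most $\l$, take one that minimises the sum of the squares of the degrees. If $\deg(a)\geq\deg(b)+2$, then for some pair $S$ avoiding $a$ and $b$ the edge $S\cup\{a\}$ has greater multiplicity than $S\cup\{b\}$. Replacing a copy of the former by the latter would decrease the sum.

Suppose that $\sigma=0$ or $\l\binom{v-1}2\geq d$. Let $L$ be empty in the first case, and such a multigraph on $v$ vertices in the second. Then $|L|=\sigma$, and Lemma~\ref{L:two} with $y=J-kn$ and $x=n-y$ shows that $Z_{3,\l+1}(m,n)=J$. In every case, $v'=v+3\binom k2/d$ is at least $k+1$, so $\binom{v'-1}2\geq d$. Using $v'$ in place of $v$, and $y=J-1-kn$, shows that $Z_{3,\l+1}(m,n)\geq J-1$.

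Conversely, suppose that $\sigma>0$ and $Z_{3,\l+1}(m,n)=J$. The multigraph $L$ from Lemma~\ref{L:reduce}(ii) then has $\sigma$ edges, and all its vertex degrees are divisible by $d$. So it covers at most $v$ vertices. If $L\leq\l K$, then the degree of any covered vertex shows that $d\leq\l\binom{v-1}2$. Otherwise $v\geq k+1$, and the same inequality holds because $d\leq k-1$.
\end{proof}

For $s\geq4$ the shortfall can be unbounded. Suppose that $r_{s-2}=0$ and $r_{s-3}\in\{1,2\}$. Take $L$ from Lemma~\ref{L:reduce}(ii), and let $L_i=c_iK-\p_i(\l K-L)/d_i$. These are multigraphs by the proof of Theorem~\ref{T:upper}, and they satisfy
\[\p_{s-2}L=d_{s-2}L_{s-2},\qquad\p_{s-3}L_{s-2}=r_{s-3}K+e_{s-3}L_{s-3}.\]
So every $(s-3)$-set lies in an edge of $L$, and hence in at least three edges of $L_{s-2}$. This forces $L_{s-3}\geq K$, and therefore $Z_{s,\l+1}(m,n)\leq J^k_\l(m,n)-\Omega(m^{s-3})$. An example is $s=4$, $k=5$, $\l=3$ and $m\equiv0\pmod4$. Thus the hypothesis of Theorem~\ref{T:main}(i) cannot be dropped.

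\section{Conclusion}\label{S:conc}

Our results fall short of a complete solution for $n=\Theta(tm^s)$ in two respects. For $s\geq4$ and a vanishing remainder, we determine $Z_{s,t}(m,n)$ only to within $O(m^{s-2})$. The same is true, for all $s\geq3$, of the $O(m^{s-1})$ values of $n$ around each critical point. In the first case, Section~\ref{S:fail} suggests that the exact value depends on the existence of hypergraphs with prescribed small links. This resembles the dependence on symmetric designs found in \cite{CHM}. It would be interesting to know whether $Z_{s,t}(m,n)$ is nevertheless eventually given by a piecewise quasi-polynomial in this regime. Our methods require $k$ to be fixed, and say nothing about the balanced problem.

\end{document}
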